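# On the Fluctuations of Time Averages at the Tip of Branching Brownian Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extremal process of branching Brownian motion along a single trajectory. Lalley and Sellke conjectured, and Arguin, Bovier and Kistler proved, that time averages at the tip converge almost surely. We determine the fluctuations in this ergodic theorem. For every bounded observable of an extremal level set, the error at time $T$, multiplied by $T^{1/3}$, converges in law to an explicit multiple of a totally asymmetric $3/2$-stable variable. One stable process drives all observables. The multiple is given by a fractional derivative of order $2/3$ of the equilibrium mean with respect to the limit of the derivative martingale. We also obtain the limit law of the time-averaged position of the leading particle, an integral test for the almost sure rate of convergence, and the exact asymptotics of time correlations, which decay as the inverse square root of the lag.

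## 1 Introduction and results

### 1.1 Setup

This paper concerns the way the extreme values of branching Brownian motion (BBM) vary in time. In this process, particles move as independent standard Brownian motions and split in two at rate $1$, starting from one particle at the origin. Let $L_t$ be the set of particles alive at time $t$, let $h_t(x)$ be the height of $x\in L_t$, and let $(\mathcal F_t)$ be the natural filtration. The centering, the centered maximum and the extremal process are
$$
m_t:=\sqrt2\,t-\tfrac{3}{2\sqrt2}\log^+t,\qquad \hat h^*_t:=\max_{x\in L_t}h_t(x)-m_t,\qquad \mathcal E_t:=\sum_{x\in L_t}\delta_{h_t(x)-m_t}.
$$
Lalley and Sellke [16] showed that the derivative martingale
$$
Z_t:=\sum_{x\in L_t}\big(\sqrt2t-h_t(x)\big)e^{\sqrt2(h_t(x)-\sqrt2t)}
$$
converges almost surely to a limit $Z\in(0,\infty)$.

The law of $\mathcal E_t$ at one large time is well understood. Write $\Theta_c\xi$ for the point measure $\xi$ with all atoms moved up by $c$. By [1, 2], there are a constant $C_*>0$ and a cluster law $\nu$, on point measures with highest atom at $0$, such that
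$$
(\mathcal E_t,Z_t)\Longrightarrow(\mathcal E^Z,Z).\tag{1.1}
$$
Here $\mathcal E^z:=\sum_k\Theta_{u_k}\mathcal C_k$, where $(u_k,\mathcal C_k)$ are the atoms of a Poisson process with intensity $\sqrt2C_*z\,e^{-\sqrt2u}du\otimes\nu$. For independent summands,
$$
\mathcal E^z+\tilde{\mathcal E}^{z'}\overset d=\mathcal E^{z+z'},\qquad \Theta_c\mathcal E^z\overset d=\mathcal E^{z e^{\sqrt2c}}.\tag{1.2}
$$

The growth of the level sets of $\mathcal E^Z$ was found in probability by Cortines, Hartung and Louidor [10]. Hartung, Louidor and Wu [14] proved that it holds almost surely, and determined the fluctuations of the cluster level sets. The $1$-stable corrections to this growth were obtained in [22, 15].

All of these results describe one sample of the limit. Along a trajectory of the BBM, $\mathcal E_t$ keeps changing, and its limiting law shows up in time averages. Lalley and Sellke conjectured that almost surely
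$$
\frac1T\int_0^T1_{\{\hat h_t^*\le u\}}\,dt\longrightarrow \mathsf G_u:=\exp\big(-C_*Ze^{-\sqrt2u}\big).\tag{1.3}
$$
Arguin, Bovier and Kistler proved this in [3] and extended it to the extremal process in [4]. Flath [12] recently gave a shorter proof, which covers other functionals of the maximum. In the same spirit, Brunet and Derrida [8, Section 6] describe $\hat h^*_t$ as a random constant plus a centered, time-dependent noise.

To our knowledge, the size and law of the error in (1.3), and the rate at which this noise decorrelates, have not been determined before. We determine them here.

### 1.2 Results

An *observable* is a bounded measurable function $f$ of a point measure that depends only on its restriction to $[-v,\infty)$, for some $v\in\mathbb R$. Its equilibrium mean is $F(z):=\mathbb Ef(\mathcal E^z)$. The restriction of $\mathcal E^z$ to $[-v,\infty)$ is compound Poisson, with a finite Lévy measure proportional to $z$. Hence $F$ is smooth, with bounded derivatives. Set
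$$
\Delta_wF(z):=F(z+w)-F(z),\qquad \mathfrak DF(z):=\int_0^\infty\Delta_{u^{-3/2}}F(z)\,du=\frac23\int_0^\infty\frac{\Delta_wF(z)}{w^{5/3}}\,dw .
$$
Up to a constant factor, $\mathfrak D$ is Marchaud's fractional derivative of order $2/3$.

Let $(S_s)_{s\ge0}$ be the centered, spectrally positive $3/2$-stable Lévy process with
$$
\mathbb Ee^{-\theta S_s}=e^{s\theta^{3/2}},\qquad\theta\ge0,
$$
independent of the BBM. Its Lévy measure gives mass $j^{-3/2}/(2\sqrt\pi)$ to $(j,\infty)$. Our main result is the following.

**Theorem 1.1.** *As $T\to\infty$,*
$$
\frac1{T^{2/3}}\int_0^{sT}\big(f(\mathcal E_t)-F(Z)\big)\,dt\ \Longrightarrow\ \mathfrak DF(Z)\,S_{Zs}.
$$
*The convergence is joint over any finite collection of times $s\ge0$ and observables $f$, with the same process $S$. It also holds jointly with any fixed random variable determined by the BBM.*

For the average in (1.3), the limit is completely explicit.

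**Corollary 1.2.** *Jointly for finitely many $u$,*
$$
T^{1/3}\Big(\frac1T\int_0^T1_{\{\hat h^*_t\le u\}}\,dt-\mathsf G_u\Big)\Longrightarrow-\Gamma(\tfrac13)\,\mathsf G_u\Big(\log\frac1{\mathsf G_u}\Big)^{2/3}S_1 .
$$
*The same holds for the level set generating function $f(\xi)=\theta^{\xi([-v,\infty))}$, $\theta\in[0,1)$, with $F(Z)$ in place of $\mathsf G_u$.*

The position of the leader is an unbounded function of $\mathcal E_t$, but it can be treated as well. Here $Z$ drops out of the limit. Let $\gamma_{\rm E}$ be Euler's constant.

**Theorem 1.3.** *As $T\to\infty$, jointly with $Z$,*
$$
T^{1/3}\Big(\frac1T\int_0^T\hat h^*_t\,dt-\frac{\gamma_{\rm E}+\log(C_*Z)}{\sqrt2}\Big)\Longrightarrow\pi\sqrt{\tfrac23}\;S_1 .
$$

The next result gives the exact almost sure rate in the ergodic theorem.

**Theorem 1.4.** *Let $f$ be an observable, and let $a_T>0$ be such that $a_T/T^{2/3}$ is non-decreasing. Almost surely,*
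$$
\limsup_{T\to\infty}\frac1{a_T}\Big|\int_0^T\big(f(\mathcal E_t)-F(Z)\big)dt\Big|=
\begin{cases}0&\text{if }\int^\infty a_T^{-3/2}dT<\infty,\\[2pt]
\infty&\text{if }\int^\infty a_T^{-3/2}dT=\infty\text{ and }\mathfrak DF(Z)\ne0.\end{cases}
$$

In particular, the error in (1.3) is almost surely $o(T^{-1/3}(\log T)^{p})$ if and only if $p>2/3$.

Our last result concerns time correlations. The conditioning in it serves to freeze $Z$.

**Theorem 1.5.** *Let $f,g$ be observables with equilibrium means $F,G$. If $t,\ell\to\infty$ and $\ell/t\to0$, then in probability*
$$
\sqrt\ell\;\mathrm{Cov}\big(f(\mathcal E_t),g(\mathcal E_{t+\ell})\,\big|\,\mathcal F_{t/2}\big)\longrightarrow\frac Z{2\sqrt\pi}\int_0^\infty\!du\int_0^\infty\!\frac{dw}{w^2}\;\Delta_{wu^{-3/2}}F(Z)\,\Delta_{w(1+u)^{-3/2}}G(Z).
$$

The limit is strictly positive for $f=g=1_{\{\max\le u\}}$, so the tip has long memory. A covariance of order $\ell^{-1/2}$ would suggest fluctuations of order $T^{3/4}$ for the time integral. Theorem 1.1 shows that they are smaller, and not Gaussian.

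When $\mathfrak DF(Z)=0$, we only show that the fluctuations are $o(T^{2/3})$, and we do not identify their order.

### 1.3 Proof outline

We begin with a heuristic. From time to time a particle gets ahead of the front by about $\frac1{\sqrt2}\log w$, with $w$ large. Its descendants form a second front, which falls back because of the logarithmic term in $m_t$. At age $u$, they raise the effective value of $Z$ by $wu^{-3/2}$. Such bursts occur at rate $\frac Z{2\sqrt\pi}w^{-2}dw$ per unit time, and each adds
$$
\int_0^\infty\Delta_{wu^{-3/2}}F(Z)\,du=w^{2/3}\,\mathfrak DF(Z)
$$
to the time integral. The variables $w^{2/3}$ have tail index $3/2$, which explains Theorem 1.1.

The idea that rare advances of single particles govern front fluctuations is due to Brunet, Derrida, Mueller and Munier [9]; see also [21]. It was made rigorous for BBM with absorption in [5], and for the derivative martingale by Maillard and Pain [18]. Stable limits for processes with long memory are familiar from heavy-tailed input models [20].

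The proof has three parts.

1. We estimate the law of the tip at two times, with an error that is uniform in the lag. We write a functional as a telescoping sum over branching points and apply a reflection. The resulting formula for the limit is a probabilistic relative of the moment identities of Berestycki, Brunet and Derrida [6]. For the maximum at a single time, refined asymptotics are also available by PDE methods [23].
2. We condition on $\mathcal F_r$, with $r$ of order $T$. The time integral is then a nonlinear function of the independent families born from $L_r$. The two-time estimate shows that it equals a sum of independent terms, up to $o(T^{2/3})$. This already bounds the rate in the ergodic theorem.
3. We apply that bound inside a single burst. A second telescoping sum then gives the tails of the independent terms.

**Organization of the paper.** Section 2 contains the preliminary estimates. Theorems 1.1 and 1.3 are proved in Section 3, Theorem 1.4 in Section 4, and Theorem 1.5 in Section 5.

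## 2 Preliminaries

### 2.1 Additional notation and standard facts

We write $\lesssim$ for an inequality up to a constant factor, with subscripts for its dependence on parameters. The symbols $O_{\mathbb P}$ and $o_{\mathbb P}$ refer to tightness and to convergence to zero in probability. The norm $\|\cdot\|$ is total variation. Put
$$
\lambda:=\sqrt2,\qquad\gamma:=\frac3{2\lambda}\in(1,2),\qquad b_t:=\gamma\log^+t,\qquad V_t(x):=\lambda t-h_t(x).
$$
Thus $h_t(x)-m_t=b_t-V_t(x)$, and $e^{\lambda b_t}=t^{3/2}$ for $t\ge1$. Under $\mathbb P_y$ the initial particle has $V=y$. Let
$$
\rho_t:=\sum_{x\in L_t}e^{-\lambda V_t(x)}\delta_{V_t(x)},\qquad W_t:=\rho_t(1).
$$
It is classical that $W_t\to0$ almost surely [16].

With $B$ a standard Brownian motion, the Many-To-One Lemma reads
$$
\mathbb E_y\sum_{x\in L_t}\phi\big(V_{[0,t]}(x)\big)=e^{-\lambda y}\,\mathbb E_y\big[e^{\lambda B_t}\phi(B_{[0,t]})\big].\tag{2.1}
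$$
Branching occurs at rate $1$, so expected sums over branching points are time integrals of (2.1). If particles are stopped on entering $(-\infty,0]$, then
$$
\mathbb E_y[\text{number of stopped particles}]\le e^{-\lambda y},\qquad y\in\mathbb R.\tag{2.2}
$$

Let $p_t$ be the centered Gaussian density of variance $t$, and let $k_t:=-p_t'$. Then
$$
|k_t|\lesssim t^{-1},\quad|\partial_yk_t|\lesssim t^{-3/2},\quad|\partial_tk_t|+|\partial^2_yk_t|\lesssim t^{-2},\quad\int_0^\infty|k_t(y)|\,dt\le1.\tag{2.3}
$$
For $y,\zeta>0$, the kernel of Brownian motion killed at $0$ is
$$
p^0_t(y,\zeta):=p_t(y-\zeta)-p_t(y+\zeta)=\int_{-\zeta}^\zeta k_t(y+u)\,du .
$$
We use this definition for all real $y,\zeta$. By (2.3),
$$
|p_t^0(y,\zeta)|\lesssim|\zeta|/t,\qquad\int_0^\infty|p^0_t(y,\zeta)|\,dt\le2|\zeta|.\tag{2.4}
$$

For $K\ge1$, let $\sigma_K$ be the first time at which some particle has $V=-K$, and let $\Omega_K:=\{\sigma_K=\infty\}$. By (2.2), $\mathbb P(\Omega_K^c)\le e^{-\lambda K}$. Since $p^0_t(y,\zeta)\le y\zeta t^{-3/2}$ for $y,\zeta>0$, (2.1) gives, for $g\ge0$,
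$$
\mathbb E[W_t;\,t<\sigma_K]\lesssim_K(1+t)^{-1/2},\qquad\mathbb E[\rho_t(g);\,t<\sigma_K]\lesssim_Kt^{-3/2}\int_{-K}^\infty(y+K)g(y)\,dy.\tag{2.5}
$$
In particular, $W_t=O_{\mathbb P}(t^{-1/2})$.

Besides (1.1), we use two published results on the maximum. The first is Bramson's bound [7]: $\mathbb P(\hat h^*_t\ge y)\lesssim(1+y)^2e^{-\lambda y}$ for $t\ge2$ and $0\le y\le\sqrt t$. Together with (2.2) in the remaining range, it gives $\mathbb P(\hat h^*_t\ge y)\lesssim e^{-y}$ for all $t$ and $y$. Equivalently,
$$
U(t,y):=\mathbb P_y\Big(\min_{x\in L_t}V_t(x)\le0\Big)\lesssim1\wedge e^{-(y+b_t)}.\tag{2.6}
$$
The second is the representation of the travelling wave in [16]. The function $\omega(y):=1-\mathbb E\exp(-Ze^{-\lambda y})$ satisfies
$$
\tfrac12\omega''+\lambda\omega'+\omega-\omega^2=0,\qquad\omega(y)\sim ye^{-\lambda y}\quad(y\to\infty).\tag{2.7}
$$

### 2.2 The tip at two times

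Let $\mathbb M$ be the space of finite point measures on $[0,\infty)$, and set
$$
\eta_t:=\sum_{x\in L_t}\delta_{-V_t(x)}1_{\{V_t(x)\le0\}} .
$$
Under $\mathbb P_{y-b_t}$, this has the law of $\Theta_{-y}\mathcal E_t$ restricted to $[0,\infty)$.

Fix a lag $\ell\ge0$. Write $\bar\eta_t:=(\eta_t,\eta_{t+\ell})$, and let $\bar\eta'$ be an independent copy of $\bar\eta$. For measurable $\phi:\mathbb M^2\to[-1,1]$ with $\phi(0,\cdot)=0$, define
$$
Q_\phi(s,\zeta):=e^{\lambda\zeta}\,\mathbb E_\zeta\big[\phi(\bar\eta_s+\bar\eta_s')-\phi(\bar\eta_s)-\phi(\bar\eta'_s)\big],
$$
$$
\mu_\phi(ds,d\zeta):=e^{\lambda\zeta}\,\mathbb E_\zeta[\phi(\bar\eta_0)]\,\delta_0(ds)\,d\zeta+Q_\phi(s,\zeta)\,ds\,d\zeta .
$$

**Proposition 2.1.** *The signed measure $\mu_\phi$ is finite and has total mass zero. Let $\Lambda_\ell(\phi):=\sqrt{2/\pi}\int\zeta\,d\mu_\phi$. Uniformly in $\phi$, $\ell\ge0$, $t\ge1$ and $y\in\mathbb R$, we have $|\Lambda_\ell(\phi)|\lesssim1$ and*
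$$
e^{\lambda y}\,\mathbb E_{y-b_t}\phi(\bar\eta_t)=\Lambda_\ell(\phi)\,y_+e^{-y^2/2t}+O(1).\tag{2.8}
$$

*Proof.* The bracket in $Q_\phi$ vanishes unless both $\bar\eta_s$ and $\bar\eta'_s$ are non-zero. Since $b_{s+\ell}\ge b_s$ and $2-\lambda>1/2$, (2.6) gives
$$
|Q_\phi(s,\zeta)|\lesssim e^{\lambda\zeta}\big(1\wedge e^{-(\zeta+b_s)}\big)^2\lesssim(1+s)^{-3/2}e^{-|\zeta+b_s|/2}.\tag{2.9}
$$
The part of $\mu_\phi$ at $s=0$ has density at most $e^{\lambda\zeta}1_{\{\zeta\le0\}}$. Hence $\int(1+|\zeta|)\,d|\mu_\phi|\lesssim1$.

To each particle alive before time $t$, attach the part of $\bar\eta_t$ formed by its descendants. At a branching point, the parts attached to the two children add up to that of the parent. So $\phi(\bar\eta_t)$ is the sum of $\phi$ over the particles of $L_t$, plus the sum over branching points of $\phi(\text{parent})-\phi(\text{first child})-\phi(\text{second child})$. Taking expectations with (2.1),
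$$
\Phi(t,y):=e^{\lambda y}\,\mathbb E_y\phi(\bar\eta_t)=\int_{s<t}p_{t-s}(y-\zeta)\,\mu_\phi(ds,d\zeta).\tag{2.10}
$$

Trivially, $|\Phi(t,-y-b_t)|\le t^{-3/2}$ for $y\ge0$. This proves (2.8) for negative arguments. It also gives $\sqrt{2\pi t}\,\Phi(t,-b_t)\to0$. By (2.9), the times $s>t/2$ contribute $O(t^{-1/2})$ to this quantity. By dominated convergence, the contribution of $s\le t/2$ tends to the total mass of $\mu_\phi$. That mass is therefore zero.

Now let $y\ge0$, and write $\bar\zeta:=\zeta+b_t$. Subtracting $\Phi(t,-y-b_t)$ in (2.10) gives
$$
\Phi(t,y-b_t)=\int_{s<t}p^0_{t-s}(y,\bar\zeta)\,d\mu_\phi+O(t^{-3/2}).
$$
By (2.9) and the second bound in (2.4), the times $s>t/2$ contribute $O(t^{-3/2})$. For $s\le t/2$, (2.3) gives
$$
p^0_{t-s}(y,\bar\zeta)=2\bar\zeta\,k_t(y)+O\big((s|\bar\zeta|+|\bar\zeta|^3)t^{-2}\big).
$$
Since $|\bar\zeta|\le|\zeta+b_s|+\gamma|\log(t/(s\vee1))|$, the error integrates against $|\mu_\phi|$ to $O(t^{-3/2})$. The same inequality gives $\int_{s>t/2}|\bar\zeta|\,d|\mu_\phi|\lesssim t^{-1/2}$. As $\mu_\phi$ has mass zero and $k_t\lesssim1/t$, we conclude that
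$$
\Phi(t,y-b_t)=2k_t(y)\int\zeta\,d\mu_\phi+O(t^{-3/2}).
$$
Multiplying by $t^{3/2}$ gives (2.8). ∎

Take $y=t^{1/4}$ in (2.8). Then $\Lambda_\ell$ is a total variation limit of positive measures, so it is a finite positive measure. Its first marginal $\Lambda$, a measure on $\mathbb M\setminus\{0\}$, does not depend on $\ell$.

**Lemma 2.2.** *Suppose also that $\phi(\cdot,0)=0$. For $\ell\ge1$, set $q_\ell(u,\zeta):=\ell^{3/2}Q_\phi(\ell u,\zeta-b_\ell)$. Then $|q_\ell|\le\bar q$, where $\bar q$ does not depend on $\phi$ or $\ell$ and satisfies $\iint|\zeta|\,\bar q\,d\zeta\,du<\infty$. Moreover,*
$$
\sqrt\ell\,\Lambda_\ell(\phi)=\sqrt{2/\pi}\int_0^\infty\!\!\int_{\mathbb R}\zeta\,q_\ell(u,\zeta)\,d\zeta\,du+O(\ell^{-1/2}).
$$
*In particular, $|\Lambda_\ell(\phi)|\lesssim(1+\ell)^{-1/2}$ for all $\ell\ge0$.*

*Proof.* The bracket in $Q_\phi$ now vanishes unless one copy is non-zero at time $s$ and the other is non-zero at time $s+\ell$. By (2.6),
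$$
|q_\ell(u,\zeta)|\lesssim e^{\lambda\zeta}\big(1\wedge e^{-\zeta}u^{-\gamma}\big)\big(1\wedge e^{-\zeta}(1+u)^{-\gamma}\big).
$$
For $u\le1$ this is at most $u^{-\gamma/2}e^{(\lambda-1/2)\zeta}(1\wedge e^{-\zeta})$. For $u\ge1$ it is at most $u^{-3/2}e^{-|\zeta+\gamma\log u|/2}$. These bounds define $\bar q$.

Since $\mu_\phi$ has mass zero, we may replace $\zeta$ by $\zeta+b_\ell$ in the definition of $\Lambda_\ell$. The part at $s=0$ then contributes at most
$$
\sqrt{2/\pi}\int_{-\infty}^0|\zeta+b_\ell|\,e^{\lambda\zeta}\,U(\ell,\zeta)\,d\zeta\lesssim\ell^{-\gamma}(1+\log\ell)\lesssim\ell^{-1}.
$$
A change of variables in the remaining part gives the claim. ∎

### 2.3 Conditioning on the past

We write $\mathbb P^r$ and $\mathbb E^r$ for probability and expectation given $\mathcal F_r$. Throughout, $r\ge3$ and $M\ge4$. For $t\ge2r$, define
$$
H_t(s,y):=\sqrt{2\pi}\,t^{3/2}k_{t-s}(y)=\Big(\frac t{t-s}\Big)^{3/2}y\,e^{-y^2/2(t-s)},\qquad Z_{r,t}:=\rho_r\big(H_t(r,\cdot)_+\big).
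$$
The next lemma is a crude version of estimates of Maillard and Pain [18, 19]. We include a proof.

**Lemma 2.3.** *For $t\ge2r$,*
$$
\mathbb E\big[|Z_{r,t}-Z|;\Omega_K\big]\lesssim_Kr^{-2/5},\qquad\mathbb E\Big[\sup_{t\in[2r,Mr]}|Z_{r,t}-Z|;\Omega_K\Big]\lesssim_{K,M}r^{-1/5}.
$$

*Proof.* Let $\mathcal L:=\partial_s+\frac12\partial_y^2$. For smooth $\phi(s,y)$, Itô's formula shows that $\rho_s(\phi)-\int^s\rho_u(\mathcal L\phi)\,du$ is a local martingale, with predictable bracket
$$
\int^s\rho_u\big(e^{-\lambda y}[(\partial_y\phi-\lambda\phi)^2+\phi^2]\big)\,du.
$$

Put $\kappa:=\log^2r$. Let $\chi$ be a translate of a fixed smooth function, increasing from $0$ on $(-\infty,\kappa]$ to $1$ on $[\kappa+1,\infty)$. We use $\phi_1:=(H_t-y)\chi$ on $[0,r]$ and $\phi_2:=y\chi$ on $[r,\infty)$. Since $W_s\to0$, we have $\rho_s(\phi_2)\to Z$ on $\Omega_K$. Thus, on that event,
$$
Z_{r,t}-Z=\rho_r\big((H_t)_+(1-\chi)\big)+\big[\rho_r(\phi_1)-\rho_0(\phi_1)\big]+\big[\rho_r(\phi_2)-\lim_{s\to\infty}\rho_s(\phi_2)\big].
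$$
By (2.5), the first term has mean $O(\kappa^3r^{-3/2})$ on $\Omega_K$.

For the other two terms, stop at $\sigma_K$. Both $H_t$ and $y$ are annihilated by $\mathcal L$. So $\mathcal L\phi_1$ and $\mathcal L\phi_2$ are supported in $[\kappa,\kappa+1]$, where they are $O(\kappa(s+\kappa^2)/r)$ and $O(\kappa)$ respectively. By (2.5) and $\mathbb EW_s=1$,
$$
\mathbb E\big[\rho_s([\kappa,\kappa+1]);\,s<\sigma_K\big]\lesssim_K\kappa(1+s)^{-3/2}.
$$
Hence the drift terms have mean absolute value $O(\kappa^2r^{-1/2})$. Also, $|\phi_i|+|\partial_y\phi_i|\lesssim y1_{\{y\ge\kappa\}}$, so the same estimates bound the mean of the brackets by $O(e^{-\kappa})$. This proves the first claim.

By (2.3), $t\mapsto Z_{r,t}$ is Lipschitz with constant $O(r^{-1/2}W_r)$. The second claim follows by applying the first at $\lceil r^{1/5}\rceil$ equally spaced times. ∎

Fix $v\in\mathbb R$, and let $\xi_t$ be the restriction of $\mathcal E_t$ to $[-v,\infty)$. For $x\in L_r$, let $\xi^x_t$ be the part of $\xi_t$ that descends from $x$, and put $\pi^x_t:=\mathbb P^r(\xi_t^x\ne0)$. Let $\mathsf P_z$ be the law of $\mathcal E^z$ restricted to $[-v,\infty)$.

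**Lemma 2.4.** *Let $c_v:=(1+|v|)e^{\lambda v}$. For $2r\le t\le t'\le Mr$ and $z\ge0$,*
$$
\Big|\sum_x\pi_t^x-C_*e^{\lambda v}Z_{r,t}\Big|+\sum_x(\pi^x_t)^2\lesssim c_vW_r,\tag{2.11}
$$
$$
\big\|\mathbb P^r(\xi_t\in\cdot)-\mathsf P_z\big\|\lesssim c_vW_r+e^{\lambda v}|Z_{r,t}-z|,\tag{2.12}
$$
$$
\varrho(t,t'):=\sum_x\mathbb P^r\big(\xi^x_t\ne0,\ \xi^x_{t'}\ne0\big)\lesssim_Me^{\lambda v}\sqrt r\,W_r\,(1+t'-t)^{-1/2}.\tag{2.13}
$$

*Proof.* Given $\mathcal F_r$, the measure $\Theta_v\xi^x_t$ has the law of $\eta_{t-r}$ under $\mathbb P_{y-b_{t-r}}$, where $y=V_r(x)-v-b_t+b_{t-r}$. Here
$$
e^{-\lambda y}=e^{\lambda v}\Big(\frac t{t-r}\Big)^{3/2}e^{-\lambda V_r(x)},\qquad|y-V_r(x)|\le1+|v|.
$$
By (2.6), $(\pi_t^x)^2\lesssim e^{-\lambda y}$, which bounds the second sum in (2.11).

Let $\Lambda^v$ be the image of $e^{\lambda v}\Lambda$ under $\Theta_{-v}$. The function $y_+e^{-y^2/2(t-r)}$ is $1$-Lipschitz, so (2.8) yields
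$$
\Big\|\sum_x\mathbb P^r(\xi^x_t\in\cdot\,,\ \xi^x_t\ne0)-Z_{r,t}\Lambda^v\Big\|\lesssim c_vW_r .
$$
We now use Le Cam's inequality [17]. A sum of independent terms, non-zero with probabilities $\pi^x$, is within $O(\sum(\pi^x)^2)$ in total variation of the associated compound Poisson law. Two compound Poisson laws differ by at most a constant times the distance between their Lévy measures. This gives (2.12), with $\mathsf P_z$ replaced by the compound Poisson law with Lévy measure $z\Lambda^v$.

To identify this law, take $r=t/2\to\infty$, use Lemma 2.3, and compare Laplace functionals with (1.1). Since $v$ is arbitrary, $\Lambda^v$ is the Lévy measure of $\mathsf P_1$. In particular its mass is $C_*e^{\lambda v}$. This proves (2.11) and (2.12).

The event in (2.13) requires a descendant of $x$ with $V\le b_{Mr}+v$ at both times. Apply (2.8) and Lemma 2.2, with $\phi$ the indicator that both arguments are non-zero. The probability of the event is then at most a constant, depending on $M$, times
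$$
e^{\lambda v}e^{-\lambda V_r(x)}\big(\sqrt r\,(1+t'-t)^{-1/2}+1\big).
$$
Summing over $x$ and using $t'-t\le Mr$ gives (2.13). ∎

### 2.4 Occupation times

Let $\tau:=\int_0^\infty1_{\{\eta_t\ne0\}}\,dt$ be the total time during which some particle has $V\le0$.

**Lemma 2.5.** *For all $y\in\mathbb R$ and $u>0$,*
$$
\mathbb E_y\tau\lesssim e^{-2\lambda y/3},\qquad\mathbb P_y(\tau>u)\lesssim e^{-\lambda y}u^{-3/2}.
$$

*Proof.* By (2.6),
$$
m(y):=\mathbb E_y\tau\lesssim\int_0^\infty\big(1\wedge e^{-y}t^{-\gamma}\big)\,dt\lesssim e^{-y/\gamma},
$$
and $1/\gamma=2\lambda/3$.

For the tail, (2.2) settles the case $u\le1$. Let $u>1$. We may assume $y>-b_u$, since otherwise the bound is trivial. Kill particles at level $-b_u$, and let $\tau^0$ be the analogue of $\tau$ for the killed process. By (2.2), $\mathbb P_y(\tau\ne\tau^0)\le e^{-\lambda y}u^{-3/2}$.

Consider two surviving particles that are below $0$ at times $t<t'$. Either the later descends from the earlier, or their lines separate at a branching before time $t$. Integrating over $t$ and $t'$ gives
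$$
\mathbb E_y(\tau^0)^2\le2\,\mathbb E_y\int_0^\infty\sum_{x\in L_s\text{ surviving}}\Big(1_{\{V_s(x)\le0\}}m(V_s(x))+m(V_s(x))^2\Big)ds .
$$
The summand is $O(e^{-4\lambda V_s(x)/3})$. By (2.1) and (2.4),
$$
\mathbb E_y(\tau^0)^2\lesssim e^{-\lambda y}\int_{-b_u}^\infty(\zeta+b_u)e^{-\lambda\zeta/3}\,d\zeta\lesssim e^{-\lambda y}u^{1/2}.
$$
Chebyshev's inequality completes the proof. ∎

### 2.5 An identity for the law of $Z$

The constants in our theorems come from the following identity, which is in the spirit of implicit renewal theory [13]. Let $Z',Z''$ be independent copies of $Z$. For a function $\varphi$ on $[0,\infty)$, set
$$
q_\varphi(\zeta):=e^{\lambda\zeta}\,\mathbb E\big[\varphi(e^{-\lambda\zeta}(Z'+Z''))-\varphi(e^{-\lambda\zeta}Z')-\varphi(e^{-\lambda\zeta}Z'')\big].
$$

**Lemma 2.6.** *Let $\varphi,\varphi',\varphi''$ be bounded, with $\varphi(0)=\varphi'(0)=0$. Then for every $A\in\mathbb R$,*
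$$
\sqrt{2/\pi}\int_{\mathbb R}(\zeta+A)\,q_\varphi(\zeta)\,d\zeta=\frac1{2\sqrt\pi}\int_0^\infty\varphi(w)\,\frac{dw}{w^2}.
$$

*Proof.* We have $|\varphi(a+b)-\varphi(a)-\varphi(b)|\lesssim_\varphi(1-e^{-a})(1-e^{-b})$. By (2.7), $\int(1+|\zeta|)e^{\lambda\zeta}\omega(\zeta)^2d\zeta<\infty$. So Fubini's theorem applies.

Let $J:=\int\varphi(w)w^{-2}dw$. For $c>0$, the substitution $w=ce^{-\lambda\zeta}$ gives
$$
\int(\zeta+A)\,e^{\lambda\zeta}\varphi(ce^{-\lambda\zeta})\,d\zeta=\lambda^{-2}J\,c\log c+(\text{a linear function of }c).
$$
The linear terms cancel in $q_\varphi$. Hence $\int(\zeta+A)q_\varphi=\lambda^{-2}J\,\mathbb E\,\Xi(Z',Z'')$, where
$$
\Xi(a,b):=(a+b)\log(a+b)-a\log a-b\log b=\int_0^\infty(1-e^{-aw})(1-e^{-bw})\frac{dw}{w^2}.
$$
It follows that $\mathbb E\,\Xi(Z',Z'')=\lambda\int e^{\lambda\zeta}\omega^2\,d\zeta$.

By (2.7), $(e^{\lambda\zeta}\omega)''=2e^{\lambda\zeta}\omega^2$. The convex function $e^{\lambda\zeta}\omega$ has slope $0$ at $-\infty$ and slope $1$ at $+\infty$, so $\int e^{\lambda\zeta}\omega^2=1/2$. Thus $\int(\zeta+A)q_\varphi=J/(2\lambda)$, which is the claim. ∎

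## 3 Stable fluctuations of time averages

In this section we prove Theorem 1.1, Corollary 1.2 and Theorem 1.3. We allow the observable to depend on time. Let $f_t(\xi)$ be a jointly measurable function of $t$ and of the restriction of $\xi$ to $[-v,\infty)$, with $|f_t|\le1$. Set $F_t(z):=\mathbb Ef_t(\mathcal E^z)$, and for an interval $I$ put
$$
X(I):=\int_I\big(f_t(\mathcal E_t)-F_t(Z)\big)\,dt .
$$
For $I\subset[2r,Mr]$ and $x\in L_r$, define
$$
f^x_t(\xi):=\mathbb E^r\big[f_t(\xi+\xi_t-\xi^x_t)-f_t(\xi_t-\xi_t^x)\big],
$$
$$
Y_x(I):=\int_If^x_t(\xi^x_t)\,dt,\qquad\Sigma(I):=\sum_{x\in L_r}\big(Y_x(I)-\mathbb E^rY_x(I)\big).
$$
Given $\mathcal F_r$, the variables $Y_x(I)$ are independent.

Let $\tau_x$ be the total time after $r$ during which some descendant of $x$ has $V\le b_{Mr}+v$. Since $f_t^x(0)=0$, we have $|Y_x(I)|\le2\tau_x$. By Lemma 2.5,
$$
\sum_x\mathbb P^r(\tau_x>u)\lesssim_Me^{\lambda v}r^{3/2}W_r\,u^{-3/2}.\tag{3.1}
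$$
For fixed $v$ and $M$, that lemma and (2.5) also give
$$
\sum_x(\mathbb E^r\tau_x)^2\lesssim r^2\rho_r(e^{-\lambda y/3})=O_{\mathbb P}(r^{1/2}).\tag{3.2}
$$

Theorem 1.1 follows from three propositions. The first reduces the time integral to a sum of independent terms.

**Proposition 3.1.** *Uniformly in $(f_t)$, $v\le\log\log r$ and $I\subset[2r,Mr]$,*
$$
\mathbb E\big[|X(I)-\Sigma(I)|;\Omega_K\big]\lesssim_{K,M}r^{5/8}.
$$
*The same bound holds with $|X(I)-\Sigma(I)|$ replaced by its maximum over all such $I$ with integer endpoints.*

The second bounds the rate in the ergodic theorem.

**Proposition 3.2.** *Uniformly in $(f_t)$ and $T\ge1$,*
$$
\mathbb E\big[|X([0,T])|;\Omega_K\big]\lesssim_{K,v}T^{2/3}.
$$

The third identifies the tails of the summands. We state it on a range of scales, for use in Section 4. Fix $v$ and $\delta\in(0,1/4]$. Let $s\mapsto f^{(s)}$ be a step function on $[0,1]$ whose values are observables as above, with $f^{(s)}=0$ for $s<3\delta$. Write $F^{(s)}$ for the equilibrium means. Take
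$$
f_t=f^{(t/T)},\qquad r=\delta T,\qquad M=1/\delta,\qquad Y_x=Y_x([2r,T]).\tag{3.3}
$$

**Proposition 3.3.** *In the setting (3.3), let $T\to\infty$ with $T^{2/3}\le a\le T^{3/4}$. For every $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$,*
$$
\frac{a^{3/2}}T\sum_{x\in L_r}\mathbb E^r\psi(Y_x/a)\ \overset{\mathbb P}\longrightarrow\ \frac Z{2\sqrt\pi}\int_0^1ds\int_0^\infty\psi\big(w^{2/3}\,\mathfrak DF^{(s)}(Z)\big)\frac{dw}{w^2}.
$$

*Proof of Theorem 1.1.* By scaling and the Cramér–Wold device, it suffices to show that
$$
T^{-2/3}X([0,T])\Longrightarrow\int_0^1\mathfrak DF^{(s)}(Z)\,dS_{Zs}\tag{3.4}
$$
for every step function $f^{(s)}$, jointly with any fixed random variable. By Proposition 3.2, the interval $[0,3\delta T]$ contributes $O_{\mathbb P}(\delta^{2/3})$, uniformly in large $T$. So we may assume that we are in the setting (3.3). By Proposition 3.1, we may then replace $X([0,T])$ by $\Sigma:=\Sigma([2r,T])$.

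Put $\hat Y_x:=T^{-2/3}Y_x$ and $\Psi(y):=e^{iy}-1-iy$. By (3.2), $\sum_x(\mathbb E^r|\hat Y_x|)^2=o_{\mathbb P}(1)$. Conditional independence therefore gives
$$
\mathbb E^r\exp\big(iT^{-2/3}\Sigma\big)=\exp\Big(\sum_x\mathbb E^r\Psi(\hat Y_x)+o_{\mathbb P}(1)\Big).
$$
We have $|\Psi(y)|\le y^2\wedge2|y|$. By (3.1), the values $|\hat Y_x|\notin[\epsilon,1/\epsilon]$ contribute $O(\epsilon^{1/2}\sqrt TW_r)$ to the sum. Hence Proposition 3.3, with $a=T^{2/3}$, extends to $\psi=\Psi$. We obtain
$$
\mathbb E^r\exp\big(iT^{-2/3}\Sigma\big)\overset{\mathbb P}\longrightarrow\exp\Big(\frac Z{2\sqrt\pi}\int_0^1ds\int_0^\infty\Psi\big(w^{2/3}\mathfrak DF^{(s)}(Z)\big)\frac{dw}{w^2}\Big).
$$
The image of $w^{-2}dw/(2\sqrt\pi)$ under $w\mapsto w^{2/3}$ is the Lévy measure of $S$. So the limit is the conditional characteristic function, given $Z$, of the right side of (3.4).

Since $r\to\infty$, we may multiply by any bounded $\mathcal F_{t_0}$-measurable variable, with $t_0$ fixed, before taking expectations. Such variables are dense in $L^1$, which gives the joint convergence. ∎

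*Proof of Corollary 1.2.* In both cases $F(z)=e^{-cz}$ for some $c>0$. Then
$$
\mathfrak DF(z)=-e^{-cz}\int_0^\infty\big(1-e^{-cu^{-3/2}}\big)\,du=-\Gamma(\tfrac13)\,c^{2/3}e^{-cz}.
$$
Given $Z$, the variable $S_Z$ has the law of $Z^{2/3}S_1$. ∎

### 3.1 Reduction to independent terms

*Proof of Proposition 3.1.* Let $X^\circ(I):=\int_If_t(\xi_t)\,dt$, and write
$$
X(I)-\Sigma(I)=\int_I\big(\mathbb E^rf_t(\xi_t)-F_t(Z)\big)dt+R(I),\qquad R(I):=X^\circ(I)-\mathbb E^rX^\circ(I)-\Sigma(I).
$$
Note that $c_v\lesssim\log^2r$. By (2.12), Lemma 2.3 and (2.5),
$$
\mathbb E\Big[\int_{2r}^{Mr}\big|\mathbb E^rf_t(\xi_t)-F_t(Z)\big|\,dt;\ \Omega_K\Big]\lesssim_{K,M}r^{3/5}\log^2r .
$$

Given $\mathcal F_r$, the variable $X^\circ(I)$ is a function of the independent families born from $L_r$. The first-order term of its Hoeffding decomposition [11] is $\Sigma(I)$, so $R(I)$ collects the terms of order two and higher. Let $E_x$ denote integration over the family of $x$. By orthogonality,
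$$
\mathbb E^rR(I)^2\le\sum_{\{x,x'\}}\mathbb E^r\big[(1-E_x)(1-E_{x'})X^\circ(I)\big]^2 ,
$$
where the sum is over pairs of distinct particles.

The projection $(1-E_x)(1-E_{x'})$ annihilates every function that ignores one of the two families. Inside it, we may therefore replace $f_t(\xi_t)$ by
$$
f_t(\xi_t)-f_t(\xi_t-\xi^x_t)-f_t(\xi_t-\xi^{x'}_t)+f_t(\xi_t-\xi^x_t-\xi^{x'}_t).
$$
This is bounded in absolute value by $4\cdot1_{\{\xi^x_t\ne0\}}1_{\{\xi^{x'}_t\ne0\}}$. A projection contracts $L^2$, and the two families are independent. Extending $\varrho$ symmetrically and using (2.13), we get
$$
\mathbb E^rR(I)^2\le8\int_I\!\int_I\varrho(t,t')^2\,dt\,dt'\lesssim_M|I|\,rW_r^2\log^4r .
$$
By (2.5), $\mathbb E[|R(I)|;\Omega_K]\lesssim_{K,M}r^{1/2}\log^2r$. This proves the first claim.

For the second, note that $R$ is additive in $I$. An interval with integer endpoints is a union of dyadic intervals, with at most two of each length. For each of the $O(\log r)$ lengths, the sum of $\mathbb E^rR(J)^2$ over the dyadic intervals $J\subset[2r,Mr]$ of that length is $O(r^2W_r^2\log^4r)$. So the maximum of $|R(I)|$ has mean $O(r^{1/2}\log^3r)$ on $\Omega_K$. ∎

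*Proof of Proposition 3.2.* If independent variables satisfy $\sum_x\mathbb P(|Y_x|>u)\le Du^{-3/2}$ for all $u>0$, then
$$
\mathbb E\Big|\sum_x(Y_x-\mathbb EY_x)\Big|\lesssim D^{2/3}.\tag{3.5}
$$
To see this, truncate at $D^{2/3}$. Use the variance for the small values and the first moment for the large ones.

Take $M=4$. By (3.1), (3.5), (2.5) and Jensen's inequality, $\mathbb E[|\Sigma(I)|;\Omega_K]\lesssim_{K,v}r^{2/3}$ for $I\subset[2r,4r]$. By Proposition 3.1, the same holds for $X(I)$ once $r$ is large. Now sum over $r=2^n\le T$, and bound the initial segment trivially. ∎

### 3.2 The contribution of a burst

*Proof of Proposition 3.3.* Constants in this proof may depend on $v$, $\delta$ and $\psi$. Recall that $\sqrt TW_r$ is tight.

**Step 1: a common observable.** Put $z:=Z_{r,2r}$, which is $\mathcal F_r$-measurable and tends to $Z$ in probability. Let
$$
g_t(\xi):=\int\big(f_t(\xi+\xi')-f_t(\xi')\big)\,\mathsf P_z(d\xi').
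$$
Removing one family changes the conditional law of $\xi_t$ by $O(\pi^x_t)=O(\sqrt{W_r})$. By (2.12) and Lemma 2.3,
$$
\epsilon_T:=\sup_{x,t,\xi}|f_t^x(\xi)-g_t(\xi)|=o_{\mathbb P}(1).
$$
Replacing $f_t^x$ by $g_t$ changes $\psi(Y_x/a)$ by $O(\epsilon_T(\tau_x/a)1_{\{\tau_x\ge ca\}})$, for some $c=c(\psi)>0$. By (3.1), the normalized sum changes by $O(\epsilon_T\sqrt TW_r)$. So we work with $g_t$ from now on. We treat $z$ as a parameter, and all estimates will be uniform in it.

**Step 2: telescoping.** For a set $\mathcal A$ of particles alive at time $t_0\in[r,T]$, let $\xi_t^{\mathcal A}$ be the part of $\xi_t$ that descends from $\mathcal A$. Put
$$
\mathcal Y_{t_0}(\mathcal A):=\frac1a\int_{t_0}^Tg_t(\xi^{\mathcal A}_t)\,dt .
$$
We describe positions by $\zeta:=V-b_T+b_a$, so that $e^{\lambda V}=e^{\lambda\zeta}(T/a)^{3/2}$. For a particle at $\zeta$, let $a\hat\tau$ be the future time during which one of its descendants has $V\le b_T+v$. By Lemma 2.5,
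$$
\mathbb E\hat\tau\lesssim e^{-2\lambda\zeta/3},\qquad\mathbb P(\hat\tau\ge c)\lesssim_c e^{-\lambda\zeta}.\tag{3.6}
$$

Fix $A>0$, and let $\beta:=b_T-b_a-A$. Follow the tree from time $r$ to time $T$, stopping each line when $V\le\beta$. The variables $\mathcal Y$ are still computed from all descendants, stopped or not. Along an edge, $t\mapsto\mathcal Y_t(x)$ has derivative $-a^{-1}g_t(\xi^{\{x\}}_t)$, and $\mathcal Y_T=0$. Telescoping gives
$$
\sum_{x\in L_r}\psi(\mathcal Y_r(x))=\sum_{\text{stopped}}\psi(\mathcal Y)+\frac1a\int_r^T\sum_{x\text{ not stopped}}\psi'(\mathcal Y_t(x))\,g_t(\xi_t^{\{x\}})\,dt+\sum_{\text{branchings}}\mathcal B.
$$
At a branching with children $x_1,x_2$, the last summand is
$$
\mathcal B:=\psi(\mathcal Y(\{x_1,x_2\}))-\psi(\mathcal Y(x_1))-\psi(\mathcal Y(x_2)).
$$

Apply $(a^{3/2}/T)\,\mathbb E^r$ to the three terms. By (2.2), the first gives $O(e^{-\lambda A}\sqrt TW_r)$. In the second, the summand vanishes unless $V_t(x)\le b_T+v$ and $\hat\tau\ge c$. By (2.1), (2.4) and (3.6), it gives $O_A(a^{-1}\sqrt TW_r\log^2T)=o_{\mathbb P}(1)$. By (2.1), the third gives
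$$
\sqrt T\int_r^Tdt_0\int_{-A}^\infty\rho_r\Big(p^0_{t_0-r}\big((\cdot-\beta)_+,\,\zeta+A\big)\Big)\,q_T(t_0,\zeta)\,d\zeta .\tag{3.7}
$$
Here $q_T(t_0,\zeta):=e^{\lambda\zeta}\,\mathbb E\mathcal B$, for a branching at time $t_0$ and position $\zeta$.

Let $\hat\tau_1,\hat\tau_2$ be the independent occupation times of the two children. Adding the second family changes $\mathcal Y$ by at most $4\hat\tau_2$, and symmetrically for the first. Since $\psi$ is bounded, Lipschitz and zero near the origin,
$$
|\mathcal B|\lesssim(\hat\tau_2\wedge1)1_{\{\hat\tau_1\ge c\}}+(\hat\tau_1\wedge1)1_{\{\hat\tau_2\ge c\}}
$$
for some $c>0$. So (3.6) yields
$$
|q_T(t_0,\zeta)|\lesssim e^{\lambda\zeta}\wedge e^{-2\lambda\zeta/3}.\tag{3.8}
$$

**Step 3: the limit of $q_T$.** Fix $\zeta$, and let $t_0=sT$. At time $t_0+au$, the descendants of a particle started at $(t_0,\zeta)$ form the process $\Theta_{\theta_u}\mathcal E'_{au}$. Here $\mathcal E'$ is the extremal process of a fresh BBM, with derivative martingale limit $Z'$, and for $au\ge1$,
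$$
e^{\lambda\theta_u}=(s+au/T)^{3/2}\,u^{-3/2}e^{-\lambda\zeta}.
$$
Only times with $s+au/T\le1$ matter. By (2.6), the family is present in $[-v,\infty)$ at such a time with probability $O_\zeta(u^{-\gamma})$. As $\gamma>1$, the range $u\notin[\epsilon,1/\epsilon]$ contributes to $\mathcal Y$ an amount whose mean tends to zero with $\epsilon$, uniformly in $T$.

If $t_0\le2r$, only $u\ge r/a$ contributes, because $g_t=0$ for $t<3r$. Thus
$$
\sup_{t_0\le2r}|q_T(t_0,\zeta)|\to0.\tag{3.9}
$$

Now let $s\in(2\delta,1)$ be a continuity point of $f^{(s)}$. For $u\in[\epsilon,1/\epsilon]$ and large $T$, the function $g_{t_0+au}$ does not depend on $u$, and $\theta_u$ is bounded. So $g_{t_0+au}\circ\Theta_{\theta_u}$ is a bounded time-dependent observable on a fixed half-line. Apply Proposition 3.2 to the fresh BBM, with horizon $a/\epsilon$. By (1.2), the mean of $g_t(\mathcal E^w)$ is $\Delta_wF_t(z)$. Therefore
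$$
\int_\epsilon^{1/\epsilon}g_{t_0+au}\big(\Theta_{\theta_u}\mathcal E'_{au}\big)\,du=\int_\epsilon^{1/\epsilon}\Delta_{Z'e^{\lambda\theta_u}}F^{(s)}(z)\,du+o_{\mathbb P}(1).
$$
Letting $T\to\infty$ and then $\epsilon\to0$, we find
$$
\mathcal Y_{t_0}(x_1)=s\,(e^{-\lambda\zeta}Z')^{2/3}\,\mathfrak DF^{(s)}(z)+o_{\mathbb P}(1).
$$

The same holds for $\mathcal Y_{t_0}(\{x_1,x_2\})$, with $Z'+Z''$ in place of $Z'$. Indeed, Proposition 3.2 is uniform in the observable. We may apply it to the first family conditionally on the second, and then to the second conditionally on $Z'$. It follows that, uniformly in $z$,
$$
q_T(sT,\zeta)-q_{\varphi_s}(\zeta)\to0,\qquad\varphi_s(w):=\psi\big(s\,w^{2/3}\,\mathfrak DF^{(s)}(z)\big).\tag{3.10}
$$
In particular, $q_{\varphi_s}$ also obeys (3.8).

**Step 4: conclusion.** By the second bound in (2.4), together with (3.8) and (3.9), the times $t_0\le2r$ contribute $\sqrt TW_r\cdot o(1)$ to (3.7).

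For $t_0=sT\ge2r$, the kernel in (3.7) is $O((\zeta+A)W_r/T)$, by (2.4). Dominated convergence lets us replace $q_T$ by $q_{\varphi_s}$, again at cost $\sqrt TW_r\cdot o(1)$. By (2.3),
$$
T^{3/2}\rho_r\Big(p^0_{t_0-r}\big((\cdot-\beta)_+,\zeta+A\big)\Big)=\sqrt{2/\pi}\,s^{-3/2}(\zeta+A)Z_{r,t_0}+O_A\big((1+\zeta^2)W_r\log T\big).
$$
By Lemma 2.3, (3.7) therefore equals
$$
Z\int_{2\delta}^1s^{-3/2}\,\sqrt{2/\pi}\int_{-A}^\infty(\zeta+A)\,q_{\varphi_s}(\zeta)\,d\zeta\,ds+o_{\mathbb P}(1).
$$

Extending the inner integral to $\mathbb R$ costs $O(e^{-\lambda A})$, by (3.8). The function $\varphi_s$ is smooth and compactly supported in $(0,\infty)$, so Lemma 2.6 applies. Moreover,
$$
\int\varphi_s(w)\frac{dw}{w^2}=s^{3/2}\int\psi\big(w^{2/3}\mathfrak DF^{(s)}(z)\big)\frac{dw}{w^2},
$$
and the last integral is continuous in $z$. Letting $T\to\infty$ and then $A\to\infty$ proves the proposition. ∎

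### 3.3 The position of the leader

*Proof of Theorem 1.3.* Let $D_t(v):=\exp(-C_*Ze^{\lambda v})-1_{\{\hat h^*_t<-v\}}$. The formula for the mean of a Gumbel variable gives
$$
\hat h^*_t-\frac{\gamma_{\rm E}+\log(C_*Z)}\lambda=\int_{\mathbb R}D_t(v)\,dv .
$$
The integral over $|v|\le A$ has the form $f(\mathcal E_t)-F(Z)$ for an observable $f$. For this observable,
$$
\mathfrak DF(z)=\Gamma(\tfrac13)\int_{-A}^A(C_*e^{\lambda v})^{2/3}e^{-C_*ze^{\lambda v}}dv\ \underset{A\to\infty}\longrightarrow\ \frac{\Gamma(\frac13)\Gamma(\frac23)}{\lambda}z^{-2/3}=\pi\sqrt{\tfrac23}\,z^{-2/3}.
$$
Given $Z$, the variable $Z^{-2/3}S_Z$ has the law of $S_1$. By Theorem 1.1, it remains to show that $T^{-2/3}\int_0^T\int_{|v|>A}D_t(v)\,dv\,dt$ tends to zero in probability, as $T\to\infty$ and then $A\to\infty$.

For $r=2^n$, let $\mathcal G_r\in\mathcal F_r$ be the event that $\sum_x\pi^x_t\ge e^{\lambda v}/K$ for all $t\in[2r,4r]$ and $v\in[0,\log\log r]$. Use (2.11), Lemma 2.3, (2.5) and the Borel–Cantelli lemma. Almost surely on $\{C_*Z>2/K\}$, the event $\mathcal G_r$ holds for all large $n$. So the event
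$$
\mathcal G:=\Omega_K\cap\{C_*Z>2/K\}\cap\bigcap_{n\ge n_0}\mathcal G_{2^n}
$$
has probability close to $1$ if $K$, and then $n_0$, are large. Fix an interval $I\subset[2r,4r]$ with $n\ge n_0$. We take expectations on $\mathcal G$ and consider three ranges of $v$.

- *The range $v<-\log r$.* By (2.6) and (2.7), $\mathbb E|D_t(v)|\lesssim e^v$. This range contributes $O(1)$ to the integral over $I$.

- *The range $v>\log\log r$.* On $\mathcal G_r$ we have $\mathbb P^r(\hat h^*_t<-\log\log r)\le\exp(-(\log r)^\lambda/K)$, which decays faster than any power of $r$. Following a single particle shows that $\mathbb E[(\hat h^*_t)_-^2]\lesssim t^2$. By the Cauchy–Schwarz inequality, the indicator in $D_t$ contributes $O(1)$. So does the exponential term, because $C_*Z>2/K$.

- *The remaining range.* Apply Proposition 3.1 with $f_t(\xi)=1_{\{\xi([-v,\infty))>0\}}$. Its errors integrate to $O(r^{5/8}\log r)$. On $\mathcal G_r$ we have $|f^x_t|\le\mathbb P^r(\xi_t-\xi_t^x=0)\le\alpha(v)$, where $\alpha(v):=1$ for $v<0$ and $\alpha(v):=\exp(1-e^{\lambda v}/K)$ for $v\ge0$. So $|Y_x(I)|\le\alpha(v)\tau_x$. By (3.1), (3.5) and (2.5), $\mathbb E[|\Sigma(I)|;\mathcal G]\lesssim_Kr^{2/3}\alpha(v)e^{2\lambda v/3}$.

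The function $\alpha(v)e^{2\lambda v/3}$ is integrable on $\mathbb R$. Summing over $n$, the times in $[2^{n_0+1},T]$ contribute, in mean on $\mathcal G$, at most
$$
C_K\,T^{2/3}\int_{|v|>A}\alpha(v)e^{2\lambda v/3}dv+o(T^{2/3}).
$$
The earlier times contribute an almost surely finite amount that does not depend on $T$. ∎

## 4 The almost sure rate

*Proof of Theorem 1.4.* We may assume $|f|\le1$. Since $a_T$ is monotone, the integral in the theorem converges if and only if $\sum_n2^na_{2^n}^{-3/2}$ does. This condition is unchanged if $a_T$ is multiplied by a constant.

**The convergent case.** Let $r=2^n$, $M=4$, $a=a_r$ and $D:=r^{3/2}W_r$. By (3.1),
$$
\sum_x\mathbb P^r(\tau_x>a)\lesssim Da^{-3/2},\quad\sum_x\mathbb E^r[\tau_x;\tau_x>a]\lesssim Da^{-1/2},\quad\sum_x\mathbb E^r[\tau_x^2;\tau_x\le a]\lesssim Da^{1/2}.
$$
Put $\tilde Y_x(t):=Y_x([2r,t])1_{\{\tau_x\le a\}}$. We claim that
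$$
\mathbb E^r\max_{t\in[2r,4r]}\Big|\sum_x\big(\tilde Y_x(t)-\mathbb E^r\tilde Y_x(t)\big)\Big|^2\lesssim\sum_x\mathbb E^r[\tau_x^2;\tau_x\le a].
$$
By symmetrization, we may replace the centering by independent random signs and condition on the functions $\tilde Y_x$. Each of them starts at $0$ and has total variation at most $2\tau_x1_{\{\tau_x\le a\}}$. It is therefore an average of step functions $c1_{\{t\ge\theta\}}$, with $|c|$ at most that bound. By Jensen's inequality it suffices to treat such step functions. After ordering their jump times, the claim is Doob's inequality.

It follows that $\mathbb P^r(\max_t|\Sigma([2r,t])|>a)\lesssim Da^{-3/2}$. Combining this with (2.5) and the second part of Proposition 3.1 gives
$$
\mathbb P\Big(\max_{t\in[2r,4r]}|X([2r,t])|>2a_r+2;\ \Omega_K\Big)\lesssim_Kr\,a_r^{-3/2}+r^{5/8}/a_r .
$$
The right side is summable in $n$. Also, $a_{2^k}\le2^{-2(n-k)/3}a_{2^n}$ for $k\le n$. By the Borel–Cantelli lemma, $\limsup|X([0,T])|/a_T$ is almost surely bounded by an absolute constant. Applying this to $\epsilon a_T$ shows that it is zero.

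**The divergent case.** We may assume $a_T\ge T^{2/3}$ for $T\ge1$. Take $T=2^n$ and $a=a_T$. Discard those $n$ for which $a>T^{3/4}$. They contribute a convergent series, so $\sum Ta^{-3/2}$ still diverges over the others.

Use the setting (3.3) with $\delta=1/4$ and $f^{(s)}=f1_{\{s\ge3/4\}}$, and put $\Sigma:=\Sigma([2r,T])$. By (3.2), $\max_x\mathbb E^r|Y_x|\le a/2$ with probability tending to one. On that event, a conditionally independent copy $Y'_x$ satisfies
$$
\mathbb P^r(|Y_x-Y'_x|>2a)\ge\tfrac12\,\mathbb P^r(|Y_x|>3a).
$$
Lévy's inequality for sums of symmetric variables then gives
$$
4\,\mathbb P^r(|\Sigma|>a)\ge\mathbb P^r\Big(\max_x|Y_x-Y_x'|>2a\Big)\ge1-\exp\Big(-\tfrac12\sum_x\mathbb P^r(|Y_x|>3a)\Big).
$$

Apply Proposition 3.3 to a non-zero even function $\psi$ with $0\le\psi(y)\le1_{\{|y|>3\}}$. Let $\mathcal N:=\{\mathfrak DF(Z)\ne0\}$. We obtain a random variable $c(Z)$, positive on $\mathcal N$, and events $B_n$ with $\mathbb P(\mathcal N\setminus B_n)\to0$, such that
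$$
\mathbb P^r(|\Sigma|>a)\ge c(Z)\,Ta^{-3/2}\quad\text{on }B_n.
$$
The series $\sum Ta^{-3/2}1_{B_n}$ diverges almost surely on $\mathcal N$. Otherwise it would be bounded on a subset of $\mathcal N$ of positive probability, and taking expectations on that subset would give a contradiction.

The variable $\Sigma$ is $\mathcal F_T$-measurable, and $r=T/4$. Apply the conditional Borel–Cantelli lemma separately to even and odd $n$. Almost surely on $\mathcal N$, we have $|\Sigma|>a$ for infinitely many $n$.

By Proposition 3.1 and the Borel–Cantelli lemma, $\Sigma$ differs from $\int_{3T/4}^T(f(\mathcal E_t)-F(Z))\,dt$ by $o(T^{2/3})$ almost surely. So the upper limit in the theorem is at least $1/2$ on $\mathcal N$. Applying this to large multiples of $a_T$ shows that it is infinite. ∎

## 5 Decay of time correlations

In this section we prove Theorem 1.5. Let $f,g$ be bounded by $1/2$ and depend on the same half-line $[-v,\infty)$. For $z\ge0$, put
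$$
f^z(\xi):=\mathbb E\big[f(\xi+\mathcal E^z)-f(\mathcal E^z)\big],
$$
and define $g^z$ likewise. We first reduce the covariance to the contribution of single families.

**Lemma 5.1.** *Let $r,\ell\to\infty$ with $2r\le t<t+\ell\le Mr$, and set $z:=Z_{r,t}$. Then*
$$
\big\|\mathbb P^r\big((\xi_t,\xi_{t+\ell})\in\cdot\big)-\mathsf P_Z\otimes\mathsf P_Z\big\|=o_{\mathbb P}(1).\tag{5.1}
$$
*If in addition $\ell=o(r)$, then*
$$
\mathrm{Cov}\big(f(\xi_t),g(\xi_{t+\ell})\,\big|\,\mathcal F_r\big)=\sum_{x\in L_r}\mathbb E^r\big[f^z(\xi^x_t)\,g^z(\xi^x_{t+\ell})\big]+o_{\mathbb P}(\ell^{-1/2}).\tag{5.2}
$$

*Proof.* By (2.11) and Le Cam's inequality, the conditional law of $(\xi_t,\xi_{t+\ell})$ is within $O(W_r)$ of a compound Poisson law. Its Lévy measure is the sum over $x$ of the laws of $(\xi^x_t,\xi^x_{t+\ell})$, restricted to non-zero pairs.

Split this measure according to whether the first, the second, or both coordinates are non-zero. The compound Poisson pair becomes $(\alpha+\beta,\alpha'+\beta')$, where $\alpha$, $\alpha'$ and $(\beta,\beta')$ are independent. The Lévy measure $\mu$ of $(\beta,\beta')$ has mass $\varrho=\varrho(t,t+\ell)$, which is $O_{\mathbb P}(\ell^{-1/2})$ by (2.13). By (2.12) and Lemma 2.3, the laws of $\alpha$ and $\alpha'$ are within $o_{\mathbb P}(1)$ of both $\mathsf P_z$ and $\mathsf P_Z$. This proves (5.1).

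Let $\tilde f(\xi)$ be the mean of $f(\alpha+\xi)-f(\alpha)$, and define $\tilde g$ in the same way from $\alpha'$. Conditioning on $(\beta,\beta')$ shows that
$$
\mathrm{Cov}\big(f(\alpha+\beta),g(\alpha'+\beta')\big)=\mathrm{Cov}\big(\tilde f(\beta),\tilde g(\beta')\big)=\int\tilde f\otimes\tilde g\,d\mu+O(\varrho^2),
$$
because $\tilde f(0)=\tilde g(0)=0$. The functions $\tilde f,\tilde g$ are uniformly within $o_{\mathbb P}(1)$ of $f^z,g^z$. Finally, $W_r=o_{\mathbb P}(\ell^{-1/2})$ when $\ell=o(r)$. This gives (5.2). ∎

*Proof of Theorem 1.5.* Take $r=t/2$ and $z=Z_{r,t}$, and let $\epsilon:=b_{t+\ell}-b_t$, which tends to $0$. Define
$$
\phi(\eta,\eta'):=f^z(\Theta_{-v-\epsilon}\eta)\,g^z(\Theta_{-v}\eta').
$$
This function vanishes when either argument is zero. The summand in (5.2) is the mean of $\phi(\bar\eta_{t-r})$ under $\mathbb P_{V_r(x)-b_{t+\ell}-v}$. Summing (2.8) over $x$, as in the proof of Lemma 2.4, shows that the covariance equals
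$$
e^{\lambda(v+\epsilon)}Z_{r,t}\,\Lambda_\ell(\phi)+o_{\mathbb P}(\ell^{-1/2}).\tag{5.3}
$$

We compute $\Lambda_\ell(\phi)$ from Lemma 2.2, treating $z$ as a parameter. Fix $u>0$ and $\zeta\in\mathbb R$. Apply (5.1) to a BBM observed at times $\ell u$ and $\ell(1+u)$, and use (1.2). Under $\mathbb P_{\zeta-b_\ell}$, the law of $\bar\eta_{\ell u}$ converges in total variation to that of
$$
\big(\mathcal E^{wu^{-3/2}},\ \tilde{\mathcal E}^{w(1+u)^{-3/2}}\big)\quad\text{restricted to }[0,\infty).
$$
Here $w=e^{-\lambda\zeta}Z'$, and the two processes are independent given $Z'$. For the sum of two independent copies, the same holds with $w=e^{-\lambda\zeta}(Z'+Z'')$.

Since $\mathbb Ef^z(\mathcal E^w)=\Delta_wF(z)$, we obtain $q_\ell(u,\zeta)-q_{\varphi_u}(\zeta)\to0$, uniformly in $z$, where
$$
\varphi_u(w):=\Delta_{we^{-\lambda v}u^{-3/2}}F(z)\;\Delta_{we^{-\lambda v}(1+u)^{-3/2}}G(z).
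$$
The function $\varphi_u$ satisfies the assumptions of Lemma 2.6. By that lemma, Lemma 2.2 and dominated convergence,
$$
\sqrt\ell\,\Lambda_\ell(\phi)=\frac{e^{-\lambda v}}{2\sqrt\pi}\int_0^\infty du\int_0^\infty\frac{dw}{w^2}\,\Delta_{wu^{-3/2}}F(z)\,\Delta_{w(1+u)^{-3/2}}G(z)+o(1),
$$
uniformly in $z$.

The product of the two increments is $O\big((1\wedge wu^{-3/2})(1\wedge w(1+u)^{-3/2})\big)$, which is integrable against $w^{-2}dw\,du$. Hence the double integral is continuous in $z$. Since $z=Z_{r,t}\to Z$ in probability, the theorem follows from (5.3). ∎

## References

[1] E. Aïdékon, J. Berestycki, É. Brunet and Z. Shi. Branching Brownian motion seen from its tip. *Probab. Theory Related Fields* 157, 2013.

[2] L.-P. Arguin, A. Bovier and N. Kistler. The extremal process of branching Brownian motion. *Probab. Theory Related Fields* 157, 2013.

[3] L.-P. Arguin, A. Bovier and N. Kistler. An ergodic theorem for the frontier of branching Brownian motion. *Electron. J. Probab.* 18, 2013.

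[4] L.-P. Arguin, A. Bovier and N. Kistler. An ergodic theorem for the extremal process of branching Brownian motion. *Ann. Inst. H. Poincaré Probab. Statist.* 51, 2015.

[5] J. Berestycki, N. Berestycki and J. Schweinsberg. The genealogy of branching Brownian motion with absorption. *Ann. Probab.* 41, 2013.

[6] J. Berestycki, É. Brunet and B. Derrida. A new approach to computing the asymptotics of the position of Fisher-KPP fronts. *Europhys. Lett.* 122, 2018.

[7] M. Bramson. Maximal displacement of branching Brownian motion. *Comm. Pure Appl. Math.* 31, 1978.

[8] É. Brunet and B. Derrida. A branching random walk seen from the tip. *J. Stat. Phys.* 143, 2011.

[9] É. Brunet, B. Derrida, A. H. Mueller and S. Munier. Phenomenological theory giving the full statistics of the position of fluctuating pulled fronts. *Phys. Rev. E* 73, 2006.

[10] A. Cortines, L. Hartung and O. Louidor. The structure of extreme level sets in branching Brownian motion. *Ann. Probab.* 47, 2019.

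[11] B. Efron and C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9, 1981.

[12] G. Flath. A simpler path to ergodic theorems for the frontier of branching Brownian motion. arXiv:2511.15647.

[13] C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* 1, 1991.

[14] L. Hartung, O. Louidor and T. Wu. On the growth of the extremal and cluster level sets in branching Brownian motion. arXiv preprint, May 2024.

[15] L. Hartung, O. Louidor and T. Wu. A probabilistic proof for stable fluctuations in the extremal process of branching Brownian motion. arXiv:2504.21455.

[16] S. P. Lalley and T. Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. *Ann. Probab.* 15, 1987.

[17] L. Le Cam. An approximation theorem for the Poisson binomial distribution. *Pacific J. Math.* 10, 1960.

[18] P. Maillard and M. Pain. 1-stable fluctuations in branching Brownian motion at critical temperature I: the derivative martingale. *Ann. Probab.* 47, 2019.

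[19] P. Maillard and M. Pain. 1-stable fluctuations in branching Brownian motion at critical temperature II: general functionals. 2026.

[20] T. Mikosch, S. Resnick, H. Rootzén and A. Stegeman. Is network traffic approximated by stable Lévy motion or fractional Brownian motion? *Ann. Appl. Probab.* 12, 2002.

[21] A. H. Mueller and S. Munier. Phenomenological picture of fluctuations in branching random walks. *Phys. Rev. E* 90, 2014.

[22] L. Mytnik, J.-M. Roquejoffre and L. Ryzhik. Fisher-KPP equation with small data and the extremal process of branching Brownian motion. *Adv. Math.* 396, 2022.

[23] J. Nolen, J.-M. Roquejoffre and L. Ryzhik. Refined long-time asymptotics for Fisher-KPP fronts. *Commun. Contemp. Math.* 21, 2019.
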